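\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Minimal ramification and inert pullbacks]{On the minimal ramification conjecture and inert pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the minimal ramification conjecture of Bary-Soroker, Entin and Fehm over $\Ff_q(T)$, for every $q$, for all finite cyclic-by-nilpotent groups. These include the dihedral groups, the metacyclic groups and the groups of squarefree order. The ramified primes are explicit. We also answer in the negative, for every $q\neq 2$, a question of the same authors on extensions ramified at two primes of degree one. The realizations come from pullbacks in which the ramified primes stay inert.
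\end{abstract}

\maketitle

\section{Main results}\label{sec:main}

Let $q$ be a power of a prime $p$ and $G$ a non-trivial finite group. An extension of $\Ff_q(T)$ is {\it geometric} if its constant field is $\Ff_q$. Write $r_q(G)$ for the least number of primes, finite or infinite, that ramify in a geometric Galois extension of $\Ff_q(T)$ of group $G$. There is a conjectural formula for $r_q(G)$ (\S\ref{ssec:conj}). Working in a tower of pullbacks (\S\ref{ssec:approach}), we prove it over every finite field for a class of solvable groups that contains all metacyclic groups (\S\ref{ssec:statement}). The formula only involves the largest quotient of $G$ of order prime to $p$. We show that this quotient does not control the {\it degrees} of the ramified primes, which settles a related question (\S\ref{ssec:degrees}). The main point of the method is described in \S\ref{ssec:role}.

\subsection{The minimal ramification conjecture}\label{ssec:conj}
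Let $p(G)$ be the subgroup generated by the $p$-Sylow subgroups of $G$, let $d(\Gamma)$ be the minimal number of generators of a group $\Gamma$, and set
$$d_p(G)=\max\left\{1,\ d\big((G/p(G))^{\rm ab}\big)\right\}.$$
By analogy with the conjecture of Boston and Markin over $\Qq$ \cite{BM}, Bary-Soroker, Entin and Fehm \cite[Conjecture 1.4]{BEF} predict that
\begin{equation}
r_q(G)=d_p(G)\qquad\hbox{for all $q$ and all $G$}.\tag{$*$}
\end{equation}
The inequality $r_q(G)\geq d_p(G)$ always holds \cite[Corollary 3.4]{BEF}. The converse contains the Inverse Galois Problem over $\Ff_q(T)$.

The conjecture is proved in \cite{BEF} for abelian groups, and in \cite{BEF}, \cite{EP} for symmetric and alternating groups in many cases. De Witt \cite{DW} treats semiabelian $\ell$-groups ($\ell\neq p$), $\ell$-groups with $\ell\mid q-1$, and some further families of examples. A statement for all nilpotent groups also appears in \cite{DW}, but see \cite[Remark 3.5]{BEF} about its proof. In the tame case, Shusterman \cite{Sh} studies the number of minimally ramified extensions as $q\to\infty$. Over $\Qq$, as far as we know, even the case of dihedral groups is open.

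\subsection{Our pullback approach}\label{ssec:approach}
The dihedral group of order $2n$, with $n$ odd and $p\nmid 2n$, shows what is at stake beyond nilpotent groups. One needs a quadratic extension with a single ramified prime and with class number divisible by $n$. Equations of the form $P=X^2-Y^n$ classically provide the divisibility, but leave one to find irreducible polynomials $P$ in a sparse set. As $q$ is fixed, the Lang--Weil estimate is of no help.

We proceed in the opposite order. We first choose primes $P_i(T)$ such that $P_i(T^m)$ is irreducible for all relevant $m$. This substitution was used by Hall \cite{Ha} and Pollack \cite{Po} for twin prime problems. The group $G$ is then built one layer at a time, and each layer is obtained by increasing $m$, so that no new prime is needed. Serre \cite{Se} used the same pullbacks, over an algebraically closed field, to construct solvable covers of the affine line.

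\subsection{Statement of the main result}\label{ssec:statement}

\begin{theorem}\label{thm:main}
Let $G$ be a non-trivial finite group with a cyclic normal subgroup $C$ such that $G/C$ is nilpotent. Then $r_q(G)=d_p(G)$ for every prime power $q$.
\end{theorem}

Nothing is assumed on $p$ or on the roots of unity in $\Ff_q$. In particular $(*)$ holds for all metacyclic groups and for all groups with cyclic commutator subgroup. Groups of squarefree order are metacyclic with cyclic abelianization, so each non-trivial one is realized over every $\Ff_q(T)$ with exactly one ramified prime.

Theorem \ref{thm:plus} below names the ramified primes and applies to more groups, for instance to the affine groups $\Ff_r\rtimes\Ff_r^\times$ and to coprime wreath products of a cyclic group by a nilpotent group. We do not prove $(*)$ in general, nor for all solvable groups.

\subsection{On the degrees of the ramified primes}\label{ssec:degrees}
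Suppose that $G/p(G)$ is cyclic of order dividing $q-1$. This quotient is realized by a Kummer extension ramified only at $0$ and $\infty$. Bary-Soroker, Entin and Fehm ask whether the same two primes suffice for $G$ (\cite[Question 5.6]{BEF}, restated in \cite[\S 2]{EP}):

\medskip
\noindent
$(**)$ {\it Is such a group $G$ always the group of a geometric extension of $\Ff_q(T)$ which is unramified outside two primes of degree $1$, and at most tamely ramified at one of them?}

\medskip
\noindent
The question is modelled on Abhyankar's arithmetic conjecture for the affine line, and a positive answer for $G$ implies that conjecture for $G$ \cite[\S 2]{EP}. The answer is positive for $S_n$ and $A_n$ with $n\geq p>2$ \cite{BEF}, \cite{EP}.

\begin{theorem}\label{thm:degrees}
Let $q$ be a power of $p$, let $\ell\neq p$ be a prime and let $B\geq 1$ be an integer. There is a finite solvable group $G$ with $G/p(G)\simeq\Zz/\ell\Zz$ such that every geometric extension of $\Ff_q(T)$ of group $G$ is ramified at some prime of degree $>B$.
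\end{theorem}

Take $B=1$ and $\ell\mid q-1$ to obtain the following.

\begin{corollary}
For every $q\neq 2$ the answer to $(**)$ is negative. It remains so if one allows wild ramification at any number of primes of degree $1$.
\end{corollary}

For $q=2$, question $(**)$ only concerns groups with $G=p(G)$, and we leave it open. Theorem \ref{thm:degrees} contradicts neither $(*)$, where the degrees are free, nor Abhyankar's conjecture, where constant extensions are allowed. The obstruction is local. Harbater and van der Put, with an appendix by Guralnick, used local obstructions against other forms of Abhyankar's conjectures \cite{HP}.

\subsection{Role of the trace map}\label{ssec:role}
The main step towards theorem \ref{thm:main} passes from a group $H$ to a semi-direct product $A\rtimes H$, with $A$ abelian of exponent $n$. It requires a vector of order $n$ fixed by Frobenius in the geometric $H^1$ with coefficients in $A$. Kummer theory does not provide one when $\Ff_q$ lacks the $n$-th roots of unity.

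We arrange that the $H$-cover is totally split at $T=0$. The trace map of $T\mapsto T^n$ vanishes at that point. It follows that the $H^1$ of the pulled-back cover has a copy of $A$, with trivial Frobenius action, as a subquotient. The $\Zz/n\Zz$-modules involved are free, and linear algebra then turns this subquotient into fixed vectors.

\medskip
In \S\ref{sec:explicit} we state theorem \ref{thm:plus} and deduce theorem \ref{thm:main} from it. The pullbacks are studied in \S\ref{sec:pullbacks}. Theorem \ref{thm:plus} is proved in \S\ref{sec:proof} and theorem \ref{thm:degrees} in \S\ref{sec:degrees}.

\section{The explicit version of the result}\label{sec:explicit}

\subsection{Basics}\label{ssec:basics}
Set $k=\Ff_q$. Let $U$ be a smooth, geometrically connected affine curve over $k$ and $\overline U=U\otimes_k\overline k$. We identify finite $\pi_1(U)$-modules with locally constant sheaves on $U$. Cohomology is \'etale cohomology, and $F$ denotes the Frobenius $x\mapsto x^q$ of $\overline k$. We use the following standard facts (see \cite{Mi}, and \cite[XIV 3.2, XVII 6.2.3]{SGA} for the first and the last).

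\medskip
\noindent
(F1) For every constructible sheaf ${\mathcal F}$ on $U$, we have $H^i(\overline U,{\mathcal F})=0$ for $i\geq 2$. If ${\mathcal F}$ is killed by an integer prime to $p$, then $H^1(\overline U,{\mathcal F})$ is finite.

\smallskip
\noindent
(F2) The map $H^1(U,{\mathcal F})\to H^1(\overline U,{\mathcal F})^F$ is onto, and $H^2(U,{\mathcal F})$ is, functorially, the cokernel of $F-1$ on $H^1(\overline U,{\mathcal F})$. This follows from (F1) and the Hochschild--Serre spectral sequence.

\smallskip
\noindent
(F3) For a finite $\pi_1(U)$-module $M$, the natural map $H^i(\pi_1(U),M)\to H^i(U,M)$ is bijective for $i=1$ and injective for $i=2$.

\smallskip
\noindent
(F4) A finite flat morphism $\varphi:U'\to U$ of such curves has a trace map $\varphi_*\varphi^*{\mathcal F}\to{\mathcal F}$. On the stalk at a geometric point $x$ it is $(a_y)_{y\mapsto x}\mapsto\sum_y e_ya_y$, where $e_y$ is the ramification index of $\varphi$ at $y$.

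\subsection{Pure modules}

\begin{definition}
Let $H$ be a finite group. A finite $H$-module $A$ is {\it pure} if it is free over $\Zz/\ell^a\Zz$ for some prime $\ell\neq p$ and some $a\geq 1$, and if $A/\ell A$ is a simple $H$-module with non-trivial action.
\end{definition}

The prime $\ell$ may divide $|H|$.

\begin{lemma}\label{lem:pure}
If $H$ is nilpotent and $A$ is pure, then $H^i(H,A)=0$ for all $i\geq 0$.
\end{lemma}

\begin{proof}
All composition factors of $A$ are isomorphic to $M=A/\ell A$, so we may assume $A=M$. Write $H=H_\ell\times H'$ with $H_\ell$ the $\ell$-Sylow subgroup. The submodule $M^{H_\ell}$ is non-zero, hence $H_\ell$ acts trivially on $M$. So $H'$ does not, and $M^{H'}=0$. As $\ell\nmid|H'|$, all groups $H^i(H',M)$ vanish, and the Hochschild--Serre spectral sequence gives the result.
\end{proof}

\subsection{The explicit result}

\subsubsection{Data}\label{ssec:data}
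The following are fixed until the end of \S\ref{sec:proof}:

\smallskip
\noindent
- a non-trivial finite group $G$, and $d=d_p(G)$;

\smallskip
\noindent
- the set $\Pi$ of primes $\ell\neq p$ dividing $|G|$, their product $e$, and the prime-to-$p$ part $m_G$ of $|G|$;

\smallskip
\noindent
- an integer $D\geq 2$ such that $e(q-1)$ divides $q^D-1$;

\smallskip
\noindent
- distinct monic irreducible polynomials $P_1,\ldots,P_d\in k[T]$ of degree $D$ whose roots are not $\ell$-th powers in $\Ff_{q^D}$, for any $\ell\in\Pi$.

\smallskip
Such data exist. Take for $D$ a large multiple of the order of $q$ modulo $e(q-1)$, and for the $P_i$ minimal polynomials of generators of $\Ff_{q^D}^\times$. The number of these polynomials tends to infinity with $D$.

\subsubsection{Statement}

\begin{theorem}\label{thm:plus}
Assume that $G$ has a normal subgroup $N$ such that

\smallskip
\noindent
{\rm (i)} every chief factor of $G$ below $N$ is central or is a $p$-group;

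\smallskip
\noindent
{\rm (ii)} $G/N\simeq A\rtimes H$, where $H$ is nilpotent and the $H$-module $A$ is a (possibly empty) direct sum of pure modules and is generated by one element.

\smallskip
\noindent
Then the polynomials $P_1(T^{m_G}),\ldots,P_d(T^{m_G})$ are irreducible, and $G$ is the Galois group of a geometric extension of $\Ff_q(T)$ unramified outside these $d$ primes. In particular $r_q(G)=d_p(G)$.
\end{theorem}

\subsubsection{Proof of theorem \ref{thm:main} assuming theorem \ref{thm:plus}}
Let $N$ be the $p$-Sylow subgroup of $C$, and let $A$ be the last term of the lower central series of $G/N$. Then $A\subset C/N$ is cyclic of order prime to $p$, the quotient $H$ of $G/N$ by $A$ is nilpotent, and $[A,G/N]=A$. The last equality shows that $H$ acts non-trivially on $A/\ell A$ for each prime $\ell$ dividing $|A|$. So the Sylow subgroups of $A$ are pure $H$-modules. By lemma \ref{lem:pure}, $H^2(H,A)=0$, whence $G/N\simeq A\rtimes H$. \qed

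\subsubsection{Remarks}
(a) Theorem \ref{thm:plus} applies to $\Ff_r\rtimes\Ff_r^\times$ for every prime power $r>2$: take $N=\Ff_r$ if $p\mid r$, and $A=\Ff_r$ otherwise.

\smallskip
(b) It also applies to the regular wreath product $(\Zz/n\Zz)\wr H$, with $H$ nilpotent of order prime to $n$. Take for $N$ the sum of the $p$-part and of the $H$-invariants of $(\Zz/n\Zz)[H]$. By coprimality, the quotient module is a direct sum of pure modules.

\smallskip
(c) The one-generator condition in (ii) reflects the fact that we control a single totally split point, namely $T=0$. Our proof does not cover $(\Zz/\ell\Zz)^t\rtimes\{\pm1\}$ for large $t$.

\section{Inert pullbacks}\label{sec:pullbacks}

\subsection{The tower}\label{ssec:tower}
In this section and the next, $m$ and $n$ are positive integers with all their prime factors in $\Pi$.

\begin{lemma}\label{lem:inert}
The polynomials $P_i(T^m)$ are irreducible in $k[T]$.
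\end{lemma}

\begin{proof}
Let $\beta$ be a root of $P_i$ and $K=k(\beta)=\Ff_{q^D}$. It suffices to show that $T^m-\beta$ is irreducible over $K$. By Capelli's theorem \cite[VI, Theorem 9.1]{La}, this holds if $\beta\notin K^\ell$ for each prime $\ell\mid m$ and, when $4\mid m$, $\beta\notin-4K^4$. The first condition is part of our data. If $2\in\Pi$, then $4$ divides $e(q-1)$, so $-1$ is a square in $K$ and the second condition follows from the first.
\end{proof}

Let $S_m\subset\overline k^\times$ be the set of roots of $\prod_iP_i(T^m)$. By lemma \ref{lem:inert} it consists of $d$ Frobenius orbits, each of length $mD$. Its complement $U_m$ in $\Pp^1_k$ is an affine curve which contains $0$ and $\infty$. Set $\pi_m=\pi_1(U_m)$ and $\overline\pi_m=\pi_1(\overline U_m)$, with base point at $0$. The rational point $0$ provides a section of $\pi_m\to\Gal(\overline k/k)$. We denote the image of $F$ under this section by $F_0$.

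The map $[n]:U_{mn}\to U_m$ given by $T\mapsto T^n$ is finite and flat. It is totally ramified at $0$ and $\infty$ and \'etale elsewhere. It induces a morphism $\pi_{mn}\to\pi_m$ sending $F_0$ to $F_0$. Furthermore
\begin{equation}\label{eq:onto}
\overline\pi_{mn}\to\overline\pi_m\quad\hbox{is onto}.
\end{equation}
Indeed a connected \'etale cover of $\overline U_m$ through which $[n]$ factors has only one point above $0$, and so is trivial. We regard $\pi_m$-modules as $\pi_{mn}$-modules through this morphism.

\subsection{Trivial coefficients}

\begin{proposition}\label{prop:trivial}
Let $\ell\in\Pi$.

\smallskip
\noindent
{\rm (a)} The image of $\Hom(\pi_m,\Ff_\ell)\to\Hom(\overline\pi_m,\Ff_\ell)$ has dimension $d$.

\smallskip
\noindent
{\rm (b)} The map $H^2(\pi_m,\Ff_\ell)\to H^2(\pi_{m\ell},\Ff_\ell)$ is zero.
\end{proposition}

\begin{proof}
Let $\Delta_m\subset\Ff_\ell[S_m]$ be the space of formal sums of degree $0$. Since ${\rm Pic}(\overline U_m)=0$, Kummer theory identifies $H^1(\overline U_m,\mu_\ell)$ with $\Delta_m$. After choosing a generator of $\mu_\ell$, we obtain $H^1(\overline U_m,\Ff_\ell)=\Delta_m$, where $F$ acts by
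$$F[x]=q^{-1}[x^q]\qquad(x\in S_m).$$
The pullback $[\ell]^*:\Delta_m\to\Delta_{m\ell}$ replaces each point by the sum of its $\ell$ preimages. Note that $q^D\equiv1$ modulo $\ell$.

\smallskip
(a) The $F$-invariants of $\Ff_\ell[S_m]$ have a basis consisting of the sums
$$\sum_{j=0}^{mD-1}q^{-j}[x^{q^j}],$$
with one point $x$ in each of the $d$ orbits. The degree of such a sum is a unit times $(q^{mD}-1)/(q-1)$, which is divisible by $e$. So these sums lie in $\Delta_m$, and $\dim\Delta_m^F=d$. Conclude with (F2) and (F3).

\smallskip
(b) By (F2) and (F3), it suffices to show that $[\ell]^*\delta\in(F-1)\Delta_{m\ell}$ for every $\delta\in\Delta_m$. Lift $\delta$ to $\delta'\in\Delta_{m\ell}$ by choosing one point of $S_{m\ell}$ above each point of $S_m$. By lemma \ref{lem:inert}, the map $y\mapsto y^{q^{mD}}$ permutes each fiber of $S_{m\ell}\to S_m$ as an $\ell$-cycle. Hence
$$[\ell]^*\delta=\sum_{j=0}^{\ell-1}F^{jmD}\delta',$$
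which is congruent to $\ell\delta'=0$ modulo $(F-1)\Delta_{m\ell}$.
\end{proof}

\subsection{Non-trivial coefficients}
Let $\ell\in\Pi$ and $n=\ell^a$ with $a\geq1$. For a finite $\Zz/n\Zz$-module $X$, set
$$f(X)=\dim_{\Ff_\ell}\,\ell^{a-1}X.$$
This number cannot increase when $X$ is replaced by a submodule or a quotient, and it is the rank of $X$ if $X$ is free. If $u$ is an endomorphism of a {\it free} module $X$, the Smith normal form shows that $\ker u\simeq\coker u$. Hence
\begin{equation}\label{eq:smith}
f(\ker u)=f(\coker u).
\end{equation}

\begin{proposition}\label{prop:trace}
Let $A$ be a $\pi_m$-module, free of rank $r$ over $\Zz/n\Zz$, and let $M=A/\ell A$. Assume that $M^{\overline\pi_m}=0$ and that $F_0$ acts trivially on $A$. Then the image of
$$H^1(\pi_{mn},A)\to H^1(\overline\pi_{mn},M)$$
has dimension at least $r$ over $\Ff_\ell$.
\end{proposition}

\begin{proof}
{\it Step 1: freeness.} By (F1), the functor $H^1(\overline U_m,-)$ is right exact, so
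$$H^1(\overline U_m,A)/\ell\simeq H^1(\overline U_m,M).$$
If $h$ is the dimension of this space, then $H^1(\overline U_m,A)$ is generated by $h$ elements. The module $A$ is a successive extension of $a$ copies of $M$, and $H^0(\overline U_m,M)=H^2(\overline U_m,M)=0$. So $H^1(\overline U_m,A)$ has order $\ell^{ah}$, and is therefore free over $\Zz/n\Zz$. By \eqref{eq:onto}, the same argument shows that
$$X'=H^1(\overline U_{mn},A)$$
is free.

\smallskip
{\it Step 2: the fiber at $0$.} Let ${\mathcal A}\subset A$ be the extension by zero to $U_m$ of the restriction of the sheaf $A$ to $U_m\setminus\{0,\infty\}$, and set $X=H^1(\overline U_m,{\mathcal A})$. As $H^0(\overline U_m,A)=0$, there is an $F$-equivariant exact sequence of $\Zz/n\Zz$-modules
$$0\to A_0\oplus A_\infty\to X\to H^1(\overline U_m,A)\to0,$$
where $A_0$ and $A_\infty$ are the stalks of $A$. Both ends are free, hence so is $X$. On $A_0$ the Frobenius acts through $F_0$, that is, trivially. Thus
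\begin{equation}\label{eq:fixed}
f(X^F)\geq f(A_0)=r.
\end{equation}

\smallskip
{\it Step 3: the trace.} Consider the trace map $[n]_*[n]^*A\to A$ from (F4). On the stalks at $0$ and $\infty$ it is multiplication by $n$, which is zero. On all other stalks it is onto. So its image is exactly ${\mathcal A}$. Its kernel has no $H^2$ on $\overline U_m$, by (F1). Since $H^1(\overline U_m,[n]_*[n]^*A)=X'$, we obtain an $F$-equivariant surjection $X'\to X$.

\smallskip
{\it Step 4: conclusion.} Combining this surjection with \eqref{eq:smith} and \eqref{eq:fixed} gives
$$f(X'^F)=f\big(X'/(F-1)X'\big)\geq f\big(X/(F-1)X\big)=f(X^F)\geq r.$$
The kernel of $X'\to H^1(\overline U_{mn},M)$ is $\ell X'$, which is killed by $\ell^{a-1}$. So multiplication by $\ell^{a-1}$ on $X'^F$ factors through the image of $X'^F$ in $H^1(\overline U_{mn},M)$, and this image has dimension at least $r$. Finally, by (F2) and (F3), every element of $X'^F$ comes from $H^1(\pi_{mn},A)$.
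\end{proof}

\subsection{Coefficients of characteristic $p$}
Here no pullback is needed. The argument is classical (compare \cite{Se}).

\begin{proposition}\label{prop:wild}
Let $V$ be a non-zero finite $\Ff_p[\pi_m]$-module. Then $H^2(\pi_m,V)=0$, and the image of $H^1(\pi_m,V)\to H^1(\overline\pi_m,V)$ is infinite.
\end{proposition}

\begin{proof}
Choose a Galois cover $\varphi:Y\to\Pp^1_k$ of group $\Gamma$, with $Y$ smooth and projective, which is \'etale above $U_m$ and trivializes $V$. Then ${\mathcal E}=(V\otimes_{\Ff_p}\varphi_*{\mathcal O}_Y)^\Gamma$ is a vector bundle of rank $\dim V$ on $\Pp^1_k$. It carries the additive map $\wp:v\otimes x\mapsto v\otimes(x^p-x)$. The sequence
$$0\to V\to{\mathcal E}\xrightarrow{\ \wp\ }{\mathcal E}\to0$$
is exact on the \'etale site of $U_m$, being locally a sum of Artin--Schreier sequences. As $U_m$ is affine, we get $H^2(U_m,V)=0$ and $H^1(U_m,V)=E/\wp E$, where $E=H^0(U_m,{\mathcal E})$.

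For $\nu\geq0$, let $E_\nu=H^0(\Pp^1_k,{\mathcal E}(\nu S_m))\subset E$. By Riemann--Roch, $\dim_{\Ff_p}E_\nu=c\nu+O(1)$ for some $c>0$. If a function $x$ on $Y$ has a pole of order $j>0$ at some point, then $x^p-x$ has a pole of order $pj$ there. Hence $E_{p\nu}\cap\wp E=\wp E_\nu$, and $E/\wp E$ has dimension at least $c(p-1)\nu+O(1)$ for every $\nu$. So $H^1(\pi_m,V)$ is infinite. The kernel of the restriction to $\overline\pi_m$ is the finite group $H^1(\Gal(\overline k/k),V^{\overline\pi_m})$.
\end{proof}

\section{Proof of theorem \ref{thm:plus}}\label{sec:proof}

An {\it $m$-realization} of a finite group $\Gamma$ is a continuous morphism $\rho:\pi_m\to\Gamma$ such that $\rho(\overline\pi_m)=\Gamma$. It defines a geometric extension of $k(T)$ of group $\Gamma$, unramified outside the $d$ primes $P_i(T^m)$. We call it {\it pointed} if $\rho(F_0)=1$, that is, if the prime $T$ splits totally.

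By \S\ref{ssec:tower}, an $m$-realization pulls back to an $mn$-realization, which is pointed if the first one is. So it suffices to find an $m$-realization of $G$ for some divisor $m$ of $m_G$. The equality $r_q(G)=d$ then follows from the lower bound recalled in \S\ref{ssec:conj}.

\subsection{First part: central layers and $p$-layers}

\begin{proposition}\label{prop:central}
Let $\Gamma$ be a quotient of $G$ and $V$ a minimal normal subgroup of $\Gamma$ which is central or is a $p$-group. Set $n=1$ if $V$ is a $p$-group, and $n=|V|$ otherwise. If $\Gamma/V$ has an $m$-realization $\rho$, then $\Gamma$ has an $mn$-realization. If $V$ is central and $\rho$ is pointed, the latter can be chosen pointed.
\end{proposition}

\begin{proof}
Replace $\rho$ by its pullback to $\pi_{mn}$. The obstruction to lifting $\rho$ to $\Gamma$ lies in $H^2(\pi_{mn},V)$ and comes from $H^2(\pi_m,V)$. It vanishes, by proposition \ref{prop:wild} if $V$ is a $p$-group, and by proposition \ref{prop:trivial} (b) otherwise. So $\rho$ has a lift $\widetilde\rho:\pi_{mn}\to\Gamma$.

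For any lift $\widetilde\rho$, the group $\widetilde\rho(\overline\pi_{mn})$ maps onto $\Gamma/V$, so its intersection with the abelian group $V$ is normal in $\Gamma$. Thus either $\widetilde\rho$ is a realization, or $\widetilde\rho(\overline\pi_{mn})$ is a complement of $V$. In the second case, the restriction of $\widetilde\rho$ to $\overline\pi_{mn}$ factors through $\rho$.

\smallskip
\noindent
{\it Case 1: $V$ is a $p$-group.} The lifts of $\rho$ are the products $c\cdot\widetilde\rho$, with $c$ a $1$-cocycle with values in $V$. By proposition \ref{prop:wild}, they have infinitely many distinct restrictions to $\overline\pi_{mn}$. Only finitely many of these factor through $\rho$. So some lift is a realization.

\smallskip
\noindent
{\it Case 2: $V\simeq\Ff_\ell$ is central and $\ell\neq p$.} If $\widetilde\rho$ is not a realization, then $\Gamma\simeq V\times\Gamma/V$, and so
$$\dim\Hom(\Gamma/V,\Ff_\ell)<\dim\Hom(\Gamma,\Ff_\ell)\leq d.$$
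By proposition \ref{prop:trivial} (a), there is a morphism $\chi:\pi_{mn}\to V$ whose restriction to $\overline\pi_{mn}$ does not factor through $\rho$. The lift $(\chi,\rho)$ is a realization.

\smallskip
Finally let $\widetilde\rho$ be a lift which is a realization, and suppose that $V$ is central and $\rho$ is pointed. Then $\widetilde\rho(F_0)\in V$. Multiply $\widetilde\rho$ by the morphism $\pi_{mn}\to\Gal(\overline k/k)\to V$ that sends $F$ to $\widetilde\rho(F_0)^{-1}$. This does not change the restriction to $\overline\pi_{mn}$, and the result is pointed. (It is the central case of twisting a cover by one of its own fibers, as in \cite[\S 3]{De}.)
\end{proof}

\subsection{Second part: the abelian layer}

\begin{proposition}\label{prop:abelian}
Let $A$ and $H$ be as in condition {\rm (ii)} of theorem \ref{thm:plus}, and let $n$ be the exponent of $A$. If $H$ has a pointed $m$-realization $\rho$, then $A\rtimes H$ has an $mn$-realization.
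\end{proposition}

\begin{proof}
Write $A=A_1\oplus\cdots\oplus A_s$ with $A_j$ pure. Let $n_j$ be the exponent of $A_j$, a power of a prime $\ell_j$, and let $M_j=A_j/\ell_jA_j$. Set $\pi=\pi_{mn}$ and $\overline\pi=\overline\pi_{mn}$. Pull $\rho$ back to $\pi$, and let $R$ be the kernel of the surjection $\overline\pi\to H$.

By lemma \ref{lem:pure}, $H^1(H,M_j)=0$. So restriction to $R$ embeds $H^1(\overline\pi,M_j)$ in the group $\Hom_H(R,M_j)$ of equivariant morphisms. Let $W_j$ be the image of
$$H^1(\pi,A_j)\to H^1(\overline\pi,M_j)\hookrightarrow\Hom_H(R,M_j).$$
Proposition \ref{prop:trace} applies to the $\pi_{mn/n_j}$-module $A_j$, since $\rho$ is a pointed realization and $M_j^H=0$. It gives
\begin{equation}\label{eq:Wj}
\dim_{\Ff_{\ell_j}}W_j\geq\dim_{\Ff_{\ell_j}}M_j.
\end{equation}

Let $M$ be one of the simple modules $M_j$. Denote by $J$ the set of indices $j$ with $M_j\simeq M$, and identify these modules with $M$. Let $L$ be the finite field $\End_H(M)$. As $A$ is generated by one element, so is its quotient $M^J$. The coordinates of a generator of $M^J$ are linearly independent over $L$, whence $|J|\leq\dim_LM$. On the other hand, by \eqref{eq:Wj}, each $W_j$ with $j\in J$ spans an $L$-subspace of $\Hom_H(R,M)$ of dimension at least $\dim_LM$. We can therefore choose, one after the other, cocycles $c_j:\pi\to A_j$ ($j\in J$) whose images $\overline c_j\in\Hom_H(R,M)$ are linearly independent over $L$.

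Do this for each isomorphism class $M$, and set $c=(c_1,\ldots,c_s):\pi\to A$. The restriction of $c$ to $R$ is an equivariant morphism, so $c(R)$ is an $H$-submodule of $A$. Suppose it is a proper one. Then it is killed by a non-zero $H$-morphism $\lambda$ from $A$ to a simple module $M$. This morphism factors through $\bigoplus_jM_j$, so it is given by scalars $\lambda_j\in L$ ($j\in J$), not all zero. We get $\sum_{j\in J}\lambda_j\overline c_j=0$, a contradiction.

Thus $c(R)=A$, and $(c,\rho):\pi\to A\rtimes H$ is a realization.
\end{proof}

\subsection{End of the proof}
Start with the pointed $1$-realization of the trivial group. All chief factors of $H$ are central. So proposition \ref{prop:central}, applied along a chief series of $H$, gives a pointed $m_1$-realization of $H$ with $m_1$ dividing $|H|$. Proposition \ref{prop:abelian} then gives an $m_2$-realization of $G/N$ with $m_2$ dividing $|G/N|$. By condition (i), proposition \ref{prop:central} applies to each chief factor of $G$ below $N$. We obtain an $m_3$-realization of $G$ with $m_3$ dividing $|G|$. As $m_3$ is prime to $p$, it divides $m_G$. \qed

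\section{Proof of theorem \ref{thm:degrees}}\label{sec:degrees}

At a prime of degree $j$, every element of the inertia group is conjugate to its $q^j$-th power modulo wild inertia. We build a group in which no element outside $p(G)$ has this property for $j\leq B$. The construction adapts the usual way of producing central elements that are products of commutators without being commutators (see {\it e.g.}\ \cite{Ca}).

\subsection{A group with a large center}
Choose $a\geq1$ such that $\ell^{a+1}$ divides none of the integers $q^j-1$ ($1\leq j\leq B$), and set $\Lambda=\Zz/\ell^a\Zz$. Let $\sigma$ be the cyclic shift of the coordinates of $\Lambda^p$, and $W\subset\Lambda^p$ the submodule of vectors with sum $0$. As $p$ is invertible in $\Lambda$, the module $\Lambda^p$ is the orthogonal sum of $W$ and of the constant vectors. So $\sigma-1$ is bijective on $W$, and the standard scalar product $\langle\ ,\ \rangle$ is a perfect pairing on $W$.

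For $t\geq1$, let $V=W^t$ and let $Z$ be the additive group of $t\times t$ matrices over $\Lambda$. The pairing
$$b:V\times V\to Z,\qquad b(v,w)=\big(\langle v_i,w_j\rangle\big)_{i,j}$$
is $\sigma$-invariant and its values generate $Z$. Endow $V\times V\times Z$ with the group law
$$(v,w,z)(v',w',z')=(v+v',\ w+w',\ z+z'+b(v,w')).$$
Let $\sigma$ act on the two factors $V$, and trivially on $Z$. Define
$$Q=(V\times V\times Z)\rtimes\langle\sigma\rangle,\qquad\Gamma=Q/Z.$$

The group $Q$ is solvable and $Z$ is central in $Q$. The normal subgroup generated by $\sigma$ contains all elements $(\sigma v-v,0,0)$ and $(0,\sigma w-w,0)$, hence both factors $V$, hence their commutators, which generate $Z$. So $p(Q)=Q$. Since $|\Gamma|=p\,\ell^{2a(p-1)t}$, we can fix $t$ such that
\begin{equation}\label{eq:large}
\ell^{t^2}>\ell B\,|\Gamma|^3.
\end{equation}
From now on $Z$ is written multiplicatively.

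\subsection{Choice of a central element}
Fix a set-theoretic section $s:\Gamma\to Q$. Consider the tuples $(j,u,\gamma,\eta,\omega)$ in which $1\leq j\leq B$ with $\ell\mid q^j-1$, $0<u<\ell$, $\gamma,\eta\in\Gamma$, and $\omega\in Q$ has $p$-power order. As $Z$ is a central $\ell$-group, $\omega$ is determined by its image in $\Gamma$. So there are at most $\ell B|\Gamma|^3$ tuples. To each of them attach this condition on an element $z\in Z$:
\begin{equation}\label{eq:bad}
\omega^{-1}\,s(\eta)\,s(\gamma)\,s(\eta)^{-1}\,s(\gamma)^{-q^j}\ \in\ z^{u(q^j-1)/\ell}\cdot Z^{q^j-1}.
\end{equation}

Let $\ell^i$ be the exact power of $\ell$ dividing $q^j-1$, so that $1\leq i\leq a$. If $z$ and $z'$ both satisfy \eqref{eq:bad}, then $(z/z')^{\ell^{i-1}}\in Z^{\ell^i}$. Since $Z$ is free over $\Lambda$, this forces $z/z'\in Z^\ell$. So the solutions of \eqref{eq:bad} lie in at most one of the $\ell^{t^2}$ cosets of $Z^\ell$. By \eqref{eq:large}, we can fix $z\in Z$ for which \eqref{eq:bad} fails for every tuple.

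Let $\zeta$ generate a cyclic group of order $\ell^{a+1}$, and set
$$G=\big(Q\times\langle\zeta\rangle\big)\big/\big\langle(z,\zeta^{-\ell})\big\rangle.$$
As $z^{\ell^a}=1$, the subgroup we divide by meets $Q$ trivially. So $Q$ is a normal subgroup of index $\ell$ in the solvable group $G$, and $p(G)=Q$. The image of $\zeta$ in $G$ is central, generates $G/Q$, and satisfies $\zeta^\ell=z$.

\subsection{The local obstruction}
Let $E/\Ff_q(T)$ be a geometric extension of group $G$. The subextension fixed by $Q$ is geometric of degree $\ell$, so it is ramified at some prime. Let $j$ be the degree of this prime and suppose $j\leq B$.

Choose a prime of $E$ above it. Its inertia group contains an element $g\notin Q$. Let $h$ be an element of its decomposition group that induces the Frobenius $x\mapsto x^{q^j}$ on the residue field. Then
$$\omega=h\,g\,h^{-1}g^{-q^j}$$
lies in the wild inertia group. So $\omega$ has $p$-power order and belongs to $Q$. Projecting to $G/Q$ shows that $\ell\mid q^j-1$.

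Write $g=\zeta^u\,y\,s(\gamma)$ with $0<u<\ell$, $y\in Z$ and $\gamma\in\Gamma$. Write $h$ as a central element times $s(\eta)$, with $\eta\in\Gamma$. The definition of $\omega$ becomes
$$\omega^{-1}\,s(\eta)\,s(\gamma)\,s(\eta)^{-1}\,s(\gamma)^{-q^j}=(\zeta^uy)^{q^j-1}=z^{u(q^j-1)/\ell}\,y^{q^j-1}.$$
This is condition \eqref{eq:bad}, which contradicts the choice of $z$. Hence $j>B$. \qed

\end{document}
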